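# Energy Parity Games with a Fixed Number of Counters Reduce to Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study turn-based games in which one player must keep $d$ counters non-negative and also satisfy a parity or Muller condition. We prove that the counters can be truncated at a bound which does not depend on that condition and which, for fixed $d$, is polynomial in the number of states and the largest update. Hence, for fixed $d$ and unary updates, energy parity games are polynomial-time equivalent to ordinary parity games, and they are solvable in quasi-polynomial time. We also show that multi-dimensional mean-payoff parity games are **coNP**-complete.

## 1 Introduction

A *$d$-dimensional energy game* is played by two players, □ and ◇, on a vector addition system with states. This is a finite graph whose edges add integer vectors to $d$ counters. Player □ loses as soon as a counter becomes negative. In an *energy parity game* he must also satisfy a parity condition. These games are equivalent to parity games on single-sided vector addition systems, and problems of model checking and of simulation for Petri nets reduce to them [1, 9]. The initial counter values, called the *credit*, are either *given* or *unknown*. In the second case we ask whether some credit suffices.

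For example, think of a delivery robot whose battery and fuel are used and replenished as it moves. Its controller must never exhaust either resource, and it must meet a temporal specification about serving requests. There are only two counters, but an automaton for the specification may need many priorities. So it is natural to fix the dimension and let the number of priorities grow.

Let $n$ be the number of vertices, $W$ the largest absolute update, and $p$ the number of priorities. Without counters, the games are solvable in quasi-polynomial time [4]. The same holds for one counter with unary updates [11]. For $d\ge2$, the best bounds known to us are due to Colcombet, Jurdziński, Lazić and Schmitz [9]:
$$(nW)^{O((d+p)^3\log(d+p))}\ \text{ for unknown credit,}\qquad (nW)^{2^{O(d\log(d+p))}}\ \text{ for given credit.}$$
Both are exponential in $p$ already for two counters. To our knowledge, it has remained open whether two or more counters make parity games essentially harder. We show that no fixed number of counters does.

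**Our main results** are the following.

(a) For every Muller condition, the counters can be truncated at $(dnW)^{O(d^2)}$ for unknown credit, and at $(dnW)^{2^{O(d\log d)}}$ for given credit, without changing the winner. Neither bound depends on the condition.

(b) Energy parity games are solvable in time $(dnW)^{O(d^3\log p)}$ for unknown credit, and $(dnW)^{2^{O(d\log d)}\log p}$ for given credit.

(c) For fixed $d$ and unary updates, energy parity games are polynomial-time equivalent to parity games. Likewise, Rabin, Streett and Emerson–Lei games keep the complexity they have without counters.

(d) Multi-dimensional mean-payoff parity games with unrestricted strategies are **coNP**-complete. They are also solvable in time $(dnW)^{O(d^4\log p)}$.

The decidability of the games in (d) was recently recorded as unknown by Najib [19].

**A proof outline for (a)–(c).** We follow the scheme that Brázdil, Jančar and Kučera [3] devised for games without an acceptance condition. One first bounds the credit needed when all counters are large. Then one makes the counters precise one at a time, storing small values in the finite control and applying the first bound to the enlarged game. The first bound is thus composed with itself $d$ times, and our main task is to make it both polynomial and independent of the acceptance condition.

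We obtain it by another induction on the number of counters. Suppose the counters have drifted by a long vector $x$. We approximate the direction of $x$ by a short integer vector $a$, and consider the least credit in direction $a$ with which □ wins the *whole* game. This credit is a potential function. On the edges that preserve the potential, one counter is determined by the others, so the induction hypothesis applies. The other permitted edges make progress against $x$. Hence □ can either undo the drift or win while trying to.

This ability to undo a drift is what removes the priorities from the bound. We use it between the steps of the usual recursion for Muller games. The drifts caused at different depths of the recursion then add up, and do not multiply.

**A proof outline for (d).** Player ◇ has memoryless winning strategies, by the strategy-merging argument of [3] in the general form due to Kopczyński [17]. This gives the **coNP** bound. It also shows that a small perturbation of the weights turns the game into an energy parity game.

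**Related work.** The scheme of [3] extends Rackoff's technique [20] and yields a $(d-1)$-exponential algorithm. Chaloupka [5] obtained polynomial time for two counters and unit updates. Jurdziński, Lazić and Schmitz [16] proved that energy games are pseudo-polynomial in every fixed dimension and belong to **2-EXPTIME**, matching the lower bound of [10]. We borrow their passage from energy games to games in which the counters must stay bounded on both sides. Our potentials take the place of their perfect half-spaces.

Energy parity games were introduced in dimension one by Chatterjee and Doyen [6]. In higher dimensions, unknown credit was studied in [8], and given credit was shown decidable in [1]. The reductions in [8, 15], and the algorithm of [9], encode priorities by additional counters. This is why $p$ appears next to $d$ in the exponents above.

Several of our ingredients are adaptations of known ideas. Steering against the current drift goes back to Blackwell [2]. Replacing a direction by a Diophantine approximation is familiar from Frank and Tardos [13]. The recursion for Muller games is McNaughton's [18], and alternating between recharging and pursuing the parity condition appears in [6, 7]. The self-covering trees that we use come from [3, 8].

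## 2 Definitions

Vectors are compared componentwise, and $\min$ is taken componentwise. A number used in place of a vector stands for a constant vector. We write $\|x\|$ for the Euclidean norm. In asymptotic bounds we assume $d,p\ge2$.

**Definition 1 (Game).** *A $d$-dimensional* game *is a tuple $G=(V,(V_\square,V_\Diamond),E,w,\mathcal F)$. Here $(V,E)$ is a finite directed graph, possibly with parallel edges, in which every vertex has an outgoing edge. The pair $(V_\square,V_\Diamond)$ is a partition of $V$, the function $w:E\to\{-W,\dots,W\}^d$ assigns* weights, *where $W\ge1$, and $\mathcal F\subseteq2^V$ is a* Muller condition.

We put $n=|V|$. The weight $w(\rho)$ of a finite path $\rho$ is the sum of the weights of its edges. A *play* is an infinite path. It is *accepting* if the set of vertices it visits infinitely often belongs to $\mathcal F$. A *parity condition* assigns priorities from $\{1,\dots,p\}$ to the vertices and accepts the sets whose highest priority is even.

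A *strategy* of a player from $v$ selects an outgoing edge after every finite path from $v$ that ends in a vertex of that player. It is *memoryless* if the selection depends only on the last vertex. A path is *consistent* with a strategy if it follows its selections. The *residual* of a strategy $\sigma$ after a consistent path $\rho$ answers $\rho'$ as $\sigma$ answers $\rho\rho'$.

A *configuration* is a pair $vx$ with $v\in V$ and $x\in\mathbb N^d$. It is *winning* if □ has a strategy from $v$ such that every consistent play is accepting and all its prefixes $\rho$ satisfy $x+w(\rho)\ge0$. As in [3], a *symbolic configuration* may have components equal to $\omega$, where $\omega>m$ and $\omega+m=\omega$ for all integers $m$. Its *precision* is the number of finite components. It is *winning* if some replacement of its $\omega$'s by natural numbers is winning. Thus given credit corresponds to precision $d$, and unknown credit to precision $0$.

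**Definition 2 (Truncation).** *For $b\in\mathbb N$, the finite game $G^b$ has no weights. Its vertices are a sink $\bot$ and the configurations $vx$ with $x\le b$, each owned by the owner of $v$. An edge $e$ of $G$ from $v$ to $v'$ leads from $vx$ to $v'\min(x+w(e),b)$ if $x+w(e)\ge0$, and to $\bot$ otherwise. Player □ wins the plays that avoid $\bot$ and project to accepting plays of $G$.*

Larger values never hurt □. If he wins $G^b$ from $vx$, then $vx$ is winning in $G$, and he wins $G^{b'}$ from $vx'$ whenever $b'\ge b$ and $x\le x'\le b'$. We call this property *monotonicity*.

## 3 Energy games with Muller and parity conditions

We begin with an auxiliary kind of game, in which □ must keep the weight bounded on both sides. Fix $d$, $n$ and $W$, and put
$$U=dW,\quad K=5nU,\quad Q=20d^2K=100d^3nW,\quad R_k=Q^{(k+1)(d+3)},\quad T_k=R_k/Q .$$
Up to Lemma 7, all games have dimension at most $d$, at most $n$ vertices, and weight entries bounded by $W$ in absolute value. So $\|w(e)\|\le U$ for every edge $e$.

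**Definition 3.** *A* marked game *is a game with a distinguished set of* marked *edges. A path is* unmarked *if it contains no marked edge. A strategy of □ is $B$-*safe *if*

- *$\|w(\rho)\|\le B$ for every consistent finite path $\rho$ in which no edge, except possibly the last one, is marked; and*
- *every consistent play is accepting or contains a marked edge.*

*It is* safe *if it is $B$-safe for some $B$. A marked game is* solvable *if □ has a safe strategy from every vertex. A strategy of □ is $R$-*robust *if*

- *$\|w(\rho)\|\le R+Kj$ for every consistent finite path $\rho$ with $j$ marked edges; and*
- *every consistent play is accepting or contains infinitely many marked edges.*

A safe strategy regards the first marked edge as a win. A robust strategy plays on, and loses only $K$ per marked edge. It is important that $K$ is small and does not grow during the induction. Note that the residual of a $B$-safe strategy after an unmarked path is $2B$-safe.

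We prove the following statement for $k=0,\dots,d$.

> $\mathbf S(k)$: In every solvable marked game of dimension $k$, player □ has an $R_k$-robust strategy from every vertex.

The first lemma provides the potentials. Given $a\in\mathbb Z^k$ and $c:V\to\mathbb N$, the *slack* of an edge $e$ from $u$ to $u'$ is the integer
$$s(e)=c(u)-a\cdot w(e)-c(u').$$

**Lemma 4.** *Let $M$ be a solvable marked game of dimension $k$, and let $a\in\mathbb Z^k$. There is a function $c:V\to\mathbb N$, bounded by $nU\|a\|$, with the following properties.*

1. *No unmarked edge leaving a vertex of ◇ has negative slack.*
2. *Let $M_a$ arise from $M$ by deleting the unmarked edges with negative slack and marking the edges with positive slack. Then $M_a$ is solvable.*

Along unmarked paths of $M_a$, the value $a\cdot w(\rho)$ stays bounded. So one coordinate can be dropped and recovered from the others, which lets us use $\mathbf S(k-1)$ to undo a drift $x$.

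**Lemma 5.** *Let $1\le k\le d$, assume $\mathbf S(k-1)$, and let $M$ be a solvable marked game of dimension $k$. For every vertex $v$ and every $x\in\mathbb Z^k$, player □ has a* repair strategy *from $v$. It may stop after finitely many moves, possibly none, and it has the following properties.*

1. *Until it stops, every consistent path $\rho$ with $j$ marked edges satisfies $\|x+w(\rho)\|\le\|x\|+T_k+Kj$.*
2. *If it stops after $\rho$, then $\|x+w(\rho)\|\le T_k$.*
3. *Every consistent play on which it never stops is accepting or contains infinitely many marked edges.*

The bounds in Lemma 5 are additive in $\|x\|$. Therefore each level of the recursion on the Muller condition costs only $3T_k$.

**Lemma 6.** *Let $1\le k\le d$ and assume $\mathbf S(k-1)$. In every solvable marked game of dimension $k$ with $n'\le n$ vertices, □ has a $3n'T_k$-safe strategy from every vertex.*

Alternating the strategies of Lemmas 5 and 6 closes the induction.

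**Lemma 7.** *$\mathbf S(k)$ holds for all $0\le k\le d$.*

Lemmas 4–7 are proved in Appendices A.1–A.3. We now return to energy games and put
$$\beta(n)=2\,(200d^3nW)^{(d+1)(d+3)} .$$
The next lemma settles the case in which all counters are large.

**Lemma 8.** *Suppose that □ has a strategy from $v$ in $G$ such that every consistent play is accepting and the weights of its prefixes are bounded from below, by a constant that may depend on the play. Then he has a strategy from $v$ such that every consistent play is accepting and each of its finite infixes has weight at least $-\beta(n)$ in every coordinate.*

It remains to carry out the induction on precision of [3]. Define
$$b_0=\beta(n),\qquad b_j=b_{j-1}+W+\beta\big(n\,b_{j-1}^{\,d}+2\big)\quad(1\le j\le d).$$
Then $b_0=(dnW)^{O(d^2)}$ and $b_j\le b_{j-1}^{O(d^3)}$. Hence $b_d=(dnW)^{2^{O(d\log d)}}$.

**Theorem 9.** *Let $G$ be a $d$-dimensional game with an arbitrary Muller condition. A symbolic configuration $vx$ of precision at most $j$ is winning iff □ wins $G^{b_j}$ from $v\min(x,b_j)$.*

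The proofs of Lemma 8 and Theorem 9 are in Appendix A.4.

*Remark 10.* Theorem 9 does not extend to arbitrary prefix-independent $\omega$-regular conditions. Take one vertex of □ with two loops of weights $(1,-1)$ and $(-1,1)$. Require that, infinitely often, the first loop is taken $\ell$ times in a row. Then □ needs a total credit of $\ell$, although $n=W=1$. For such conditions one first takes the product with a deterministic automaton.

The game $G^b$ has $N=n(b+1)^d+1$ vertices, and it inherits the type of its acceptance condition from $G$. For a parity condition, we give $\bot$ priority $1$. Parity games with $N$ vertices and $p$ priorities are solvable in time $N^{O(\log p)}$ [4], and they belong to $\mathbf{NP}\cap\mathbf{coNP}$. Rabin games are **NP**-complete and Streett games are **coNP**-complete [12]. Emerson–Lei games, where $\mathcal F$ is given by a Boolean formula, are **PSPACE**-complete [14].

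For fixed $d$ and unary weights, $G^{b_d}$ is constructible in polynomial time. Conversely, a game without counters is a game with zero weights. So Theorem 9 gives the following.

**Theorem 11.** *Energy parity games are solvable in time $(dnW)^{O(d^3\log p)}$ for unknown credit, and in time $(dnW)^{2^{O(d\log d)}\log p}$ for given credit. For every fixed $d$ and unary weights, with given or unknown credit:*

- *energy parity games are polynomial-time equivalent to parity games, so they are in $\mathbf{NP}\cap\mathbf{coNP}$ and are solvable in quasi-polynomial time;*
- *energy Rabin, Streett and Emerson–Lei games are complete for* **NP**, **coNP** *and* **PSPACE**, *respectively.*

Theorem 9 also shows that all minimal winning configurations have entries at most $b_d$. Moreover, parity games have memoryless winning strategies, so in an energy parity game □ only needs to remember the truncated counters. For fixed $d$, this is a number of memory states polynomial in $n$ and $W$, whatever $p$ is.

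### 3.1 Mean-payoff parity games

Let $G$ have a parity condition. In the *mean-payoff parity game* on $G$, player □ wins the accepting plays whose prefixes $\rho_t$ of length $t$ satisfy
$$\liminf_{t\to\infty} w(\rho_t)_i/t\ \ge\ 0\qquad\text{for all }1\le i\le d.$$
Other rational thresholds are handled by shifting and scaling the weights. Strategies may use infinite memory, and this is necessary already for $d=1$ [7].

**Theorem 12.** *Deciding whether □ wins a mean-payoff parity game from a given vertex is* **coNP***-complete, when $d$ is part of the input and the weights are binary. Moreover, let $L=((d+1)nW)^{d+1}+1$, and let $G'$ be $G$ with the weights $Lw+1$. Then □ wins the mean-payoff parity game on $G$ from $v$ iff $v(\omega,\dots,\omega)$ is winning in $G'$. Hence the winner can be computed in time $(dnW)^{O(d^4\log p)}$.*

The first assertion is a short consequence of [17] and does not need Theorem 9. The time bound does need it. The proof is in Appendix A.5.

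## 4 Conclusions, future work

For a fixed number of counters with unary updates, energy constraints add only a polynomial overhead to parity and Muller games. In particular, every future improvement for parity games carries over, and a polynomial-time algorithm exists for one problem iff it exists for the other. The exponential growth of the exponent with $d$ cannot be avoided for given credit, because that problem is **2-EXPTIME**-hard [10]. We have not tried to optimize the exponent $O(d^2)$ in Lemma 8. We have also treated energy and mean-payoff constraints separately. It would be interesting to know whether the repair strategies extend to games that impose both at once.

## A Proofs

We use throughout that acceptance does not depend on any finite prefix of a play.

### A.1 A proof of Lemma 4

Let $c(v)$ be the least natural number such that some safe strategy from $v$ satisfies $a\cdot w(\rho)\le c(v)$ on all consistent unmarked paths $\rho$. It exists because $M$ is solvable. Fix such a strategy $\sigma_v$ for every $v$.

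Suppose that an unmarked path $\rho$ is consistent with $\sigma_v$ and ends in $u$. The residual of $\sigma_v$ after $\rho$ is safe and witnesses $c(u)\le c(v)-a\cdot w(\rho)$. That is,
$$a\cdot w(\rho)+c(u)\le c(v).\tag{1}$$

*The bound on $c$.* Suppose that $\max c>nU\|a\|$. The set $\{0\}\cup c(V)$ has at most $n+1$ elements, so it has two consecutive elements $t<t'$ with $t'-t>U\|a\|$. Call a vertex $u$ *high* if $c(u)\ge t'$, and *low* otherwise. A low vertex satisfies $c(u)\le t$.

From a high vertex $v$, follow $\sigma_v$ until a low vertex $u$ is entered, and then switch to $\sigma_u$. This strategy is safe. Consider its unmarked paths. Before the switch, (1) gives $a\cdot w(\rho)\le c(v)-t'<c(v)$. The edge entering $u$ adds at most $U\|a\|$, and the rest of the path adds at most $c(u)\le t$. So from the switch on,
$$a\cdot w(\rho)\le c(v)-t'+U\|a\|+t<c(v).$$
Since $a\cdot w(\rho)$ is an integer, this contradicts the minimality of $c(v)$.

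*Property 1.* Every edge leaving a vertex $v$ of ◇ is consistent with $\sigma_v$. If it is unmarked, (1) says that its slack is non-negative.

*Property 2.* Let $\rho$ be a path from $v$ to $u$ that is consistent with $\sigma_v$ and consists of unmarked edges of slack $0$. Then $a\cdot w(\rho)=c(v)-c(u)$. If $\rho e$ is consistent with $\sigma_v$ and $e$ is unmarked in $M$, then (1) applied to $\rho e$ gives $s(e)\ge0$.

Thus $\sigma_v$ uses no deleted edge up to and including the first edge marked in $M_a$. In particular, every vertex keeps an outgoing edge. Following $\sigma_v$ up to that point, and playing arbitrarily afterwards, is safe in $M_a$. ∎

### A.2 A proof of Lemma 5

Put $m=R_{k-1}$. Then $m\ge Q^{d+3}$ and $T_k=Q^{d+2}m$.

The repair strategy works in *phases*. Let $y$ be the sum of $x$ and the weight of the path played so far. If $\|y\|\le T_k$, the strategy stops. Otherwise it performs the following phase, and repeats the test when the phase ends.

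*Definition of a phase.* Let $h=y/\|y\|$. By Dirichlet's theorem on simultaneous approximation, there are an integer $1\le q\le Q^k$ and a vector $a\in\mathbb Z^k$ such that $|qh_i-a_i|\le1/Q$ for all $i$. Hence
$$\|qh-a\|\le d/Q\le1/2,\qquad 0<\|a\|\le2q.$$
Take $c$ and $M_a$ from Lemma 4, and choose a coordinate $i$ with maximal $|a_i|$. Deleting coordinate $i$ from all weights of $M_a$ leaves a solvable marked game of dimension $k-1$.

By $\mathbf S(k-1)$, player □ has an $m$-robust strategy in that game from the current vertex. He can use it in $M$, because no edge of ◇ was deleted. He follows it until $m$ edges marked in $M_a$ have been taken, which ends the phase. If the phase never ends, the play is accepting by robustness.

*The displacement during a phase.* Consider a prefix of the phase, and let $\Delta$ be its weight. Suppose it contains $j$ edges marked in $M$, and $g$ edges marked in $M_a$ but not in $M$. Then $j+g\le m$.

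Put $C=nU\|a\|$. Every edge satisfies $|s(e)|\le2C$. The $g$ newly marked edges have slack at least $1$, and the edges unmarked in $M_a$ have slack $0$. The number $a\cdot\Delta$ equals the value of $c$ at the first vertex, minus its value at the last vertex, minus the sum of the slacks. Therefore
$$a\cdot\Delta\le C-g+2Cj,\qquad |a\cdot\Delta|\le3Cm.\tag{2}$$

Let $\Delta'$ be $\Delta$ without coordinate $i$. Robustness gives $\|\Delta'\|\le m+Km\le2Km$. Using (2) and $3nU\le K$, we obtain
$$|a_i|\,|\Delta_i|\le|a\cdot\Delta|+\|a\|\,\|\Delta'\|\le3Km\|a\|\le3dKm\,|a_i|.$$
Consequently,
$$\|\Delta\|\le5dKm\le T_k.\tag{3}$$

*The effect of a completed phase.* Now $g=m-j$. By (2), (3) and $Q=20d^2K$,
$$q\,h\cdot\Delta\ \le\ a\cdot\Delta+\frac dQ\cdot5dKm\ \le\ C-\frac{3m}4+(2C+1)j.$$
We have $C\le2nUq$ and $4nU+1\le K$. Also $m/(4q)\ge Q^3/4\ge2nU$. Dividing by $q$ therefore gives
$$h\cdot\Delta\ \le\ 2nU-\frac{3m}{4q}+Kj\ \le\ Kj-\frac m{2q}.$$
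Since $\|y\|>Q^{d+2}m$, inequality (3) gives
$$\frac{\|\Delta\|^2}{2\|y\|}\le\frac{25d^2K^2m}{2Q^{d+2}}\le\frac m{4q}.$$
From $\|y+\Delta\|^2=\|y\|^2+2\|y\|\,h\cdot\Delta+\|\Delta\|^2$ and the concavity of the square root, we conclude
$$\|y+\Delta\|\ \le\ \|y\|+h\cdot\Delta+\frac{\|\Delta\|^2}{2\|y\|}\ \le\ \|y\|+Kj-\frac m{4q}\ \le\ \|y\|+Kj-1.\tag{4}$$

*The three properties.* Property 1 follows by applying (4) to the completed phases and (3) to the current one. Property 2 holds by construction.

For Property 3, consider a play on which the strategy never stops. If some phase is infinite, the play is accepting. Otherwise infinitely many phases are completed. Since norms are non-negative, (4) then forces infinitely many edges marked in $M$. ∎

### A.3 Proofs of Lemma 6 and Lemma 7

*Proof of Lemma 6.* Write $T=T_k$, and use induction on $n'$. Let $M$ be the given game and $V$ its vertex set. Once a marked edge of $M$ has been taken, □ may play arbitrarily, so we describe strategies only up to that point.

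For $\emptyset\ne X\subsetneq V$, let $M-X$ be obtained by removing the vertices of $X$ and turning every edge from $V\setminus X$ into $X$ into a marked self-loop of the same weight. The acceptance condition is restricted to the remaining vertices. Safe strategies of $M$ induce safe strategies of $M-X$, so $M-X$ is solvable.

*Case 1: $V\in\mathcal F$.* Player □ plays in rounds. Each round has a target $u$, and the targets run cyclically through $V$. At the beginning of a round, the weight of the path played so far has norm at most $T$. The round has three stages.

1. One arbitrary move is made, by the owner of the current vertex.
2. If the current vertex is not $u$, player □ follows a $3(n'-1)T$-safe strategy of $M-\{u\}$ until $u$ is entered. This strategy exists by the induction hypothesis. The stage is empty if $n'=1$.
3. Player □ follows the repair strategy of Lemma 5, with $x$ equal to the weight of the path played so far, until it stops.

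After stage 3 the norm is again at most $T$. Up to and including the first marked edge, the norm never exceeds
$$T+U+3(n'-1)T+T+K\le3n'T.$$
If an unmarked play stays forever in stage 2 or stage 3 of some round, it is accepting by the properties of the strategy used there. Otherwise it visits every vertex infinitely often, and it is accepting because $V\in\mathcal F$.

*Case 2: $V\notin\mathcal F$.* If $n'=1$, no play is accepting. Solvability then means that □ has a marked edge if he owns the vertex, and that all edges are marked if ◇ owns it. So □ has a $U$-safe strategy.

Let $n'\ge2$, and fix a safe strategy $\sigma$ from some vertex. Call a finite path *admissible* if it is unmarked and consistent with $\sigma$. There are an admissible path $\rho$ and a vertex $u$ such that no admissible extension of $\rho$, including $\rho$ itself, ends in $u$. Otherwise we could build an unmarked consistent play that visits every vertex infinitely often, and such a play is not accepting.

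Let $D$ be the set of the last vertices of these extensions. Then $\emptyset\ne D\subsetneq V$. Form a marked game on $D$ by deleting the unmarked edges that leave $D$, and turning the marked edges that leave $D$ into marked self-loops. No edge of ◇ is deleted, and the residuals of $\sigma$ show that this game is solvable.

By the induction hypothesis, □ has $3|D|T$-safe strategies in this game and $3(n'-|D|)T$-safe strategies in $M-D$. He follows one of the latter until $D$ is entered, and then one of the former. This is $3n'T$-safe in $M$. ∎

*Proof of Lemma 7.* For $k=0$ there are no weights, and it suffices to restart a safe strategy after every marked edge.

Let $k\ge1$ and assume $\mathbf S(k-1)$. Player □ alternates between two modes.

- In the first mode, he follows a $3nT_k$-safe strategy from Lemma 6 until a marked edge is taken.
- In the second mode, he follows the repair strategy, with $x$ equal to the weight of the whole path so far, until it stops.

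The first mode always starts at norm at most $T_k$, so it stays within $(3n+1)T_k$. By Lemma 5, every consistent path with $j$ marked edges therefore has norm at most $(3n+2)T_k+Kj\le R_k+Kj$.

A play with finitely many marked edges eventually remains in a single mode. In either mode, it is accepting. ∎

### A.4 Proofs of Lemma 8 and Theorem 9

*Proof of Lemma 8.* We first obtain some finite truncation bound by a self-covering tree, as in [3, 8]. Then we replace it by the bound of Lemma 7.

Let $\sigma$ be the given strategy. Fix a deterministic parity automaton that reads vertex sequences and recognizes the accepting plays. Such an automaton exists for every Muller condition [21]. Every play consistent with $\sigma$ has positions $i<j$ such that

- the vertices and the automaton states at $i$ and $j$ coincide;
- the weight of the prefix up to $i$ is at most the weight of the prefix up to $j$;
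- the highest priority on the positions $i,\dots,j$ is even.

To see this, apply Dickson's lemma to the sufficiently late positions that carry the highest recurring priority, a fixed vertex and a fixed automaton state. The lemma applies because the weights are bounded from below.

Cut every play at the first such $j$, and call a corresponding position $i$ the *partner* of that leaf. By König's lemma the resulting tree is finite. Label each node by the weight of its path, and let all labels lie in $[-t,t]^d$.

In $G^{2t}$, starting from $v(t,\dots,t)$, let □ follow the tree and jump from each leaf to its partner. The counters always dominate $t$ plus the current label, so $\bot$ is avoided. The nodes visited infinitely often form a union of paths from partners to their leaves. Each such path has an even highest priority, so the play is accepting. Thus □ wins $G^{2t}$.

Next, build a game $\hat G$ with $2n$ vertices in which □ may discard resources. For each vertex $u$, add a vertex $\hat u$ owned by □, and redirect all edges entering $u$ to $\hat u$. Add one edge from $\hat u$ to $u$ for each weight in $\{-W,\dots,0\}^d$. A set $S$ is accepted iff $S\cap V\in\mathcal F$. No edge is marked.

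Player □ has a safe strategy from $v$ in $\hat G$: he copies his strategy for $G^{2t}$ and discards exactly what the truncation cuts off. Restrict $\hat G$ to the vertices visited under this strategy. No edge of ◇ is lost, and the residual strategies show that the restricted game is solvable.

Apply Lemma 7 with $2n$ in place of $n$. It gives a strategy from $v$ whose plays are accepting and whose prefixes have norm at most $\beta(n)/2$. So every infix has weight at least $-\beta(n)$ in every coordinate. Player □ simulates this strategy in $G$ and omits the discarding moves, which can only increase the weights of infixes. ∎

*Proof of Theorem 9.* The "if" direction follows from monotonicity. For the other direction we use the following observation.

> $(*)$ Suppose a counter starts at the truncation bound $b\ge\beta$, and all infixes of the play have weight at least $-\beta$ in its coordinate. Then the counter never falls below $b-\beta$.

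Indeed, its value is $b$ plus the weight of the infix since it last had the value $b$.

We proceed by induction on $j$. For $j=0$, apply Lemma 8 and $(*)$.

Let $j\ge1$ and $b=b_{j-1}$. Let $vx$ be winning, and let $I$ be the set of its finite coordinates. By the induction hypothesis and monotonicity, we may assume $|I|=j$. For a symbolic vector $z$, let $z^\uparrow$ arise by replacing all entries that are at least $b$ by $\omega$.

If $x_i\ge b$ for some $i\in I$, then $vx^\uparrow$ is winning and has precision less than $j$. Since $\min(x^\uparrow,b)\le\min(x,b_j)$, the induction hypothesis and monotonicity apply again.

Otherwise we store the counters of $I$ in the finite control of a new $d$-dimensional game $H$. Its vertices are two sinks $\top$ and $\bot$, with self-loops of weight zero, and all $uz$ such that $z_i\in\{0,\dots,b-1\}$ for $i\in I$ and $z_i=\omega$ for $i\notin I$. The owner of $uz$ is the owner of $u$.

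Every edge $e$ of $G$ from $u$ to $u'$ gives an edge leaving $uz$. Its weight is $w(e)$ with the coordinates in $I$ set to zero. With $z'=z+w(e)$, its target is

- $\bot$, if $z'$ has a negative entry;
- $u'z'$, if this is a vertex of $H$;
- otherwise $\top$ or $\bot$, according to whether $u'(z')^\uparrow$ is winning in $G$ or not.

The accepted sets are $\{\top\}$ and the sets without sinks whose projection belongs to $\mathcal F$. The game $H$ has at most $nb^d+2$ vertices.

Take a strategy that wins in $G$ from some instance of $vx$. It visits only winning configurations, so its copy in $H$ never enters $\bot$. This copy satisfies the hypothesis of Lemma 8. Hence □ has a strategy in $H$ from $vx$ whose plays are accepting and whose infixes have weight at least $-\beta(nb^d+2)$.

Let □ follow this strategy in $G^{b_j}$ from $v\min(x,b_j)$, until the simulated play of $H$ enters a sink. During this time, including the last move, the counters in $I$ stay below $b+W\le b_j$. So they are never truncated and agree with the stored values. By $(*)$, the other counters stay at least $b_j-\beta(nb^d+2)\ge b$.

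The sink $\bot$ is never entered. If no sink is entered, □ wins. If $\top$ is entered, the current configuration dominates $u'\min((z')^\uparrow,b)$, where $u'(z')^\uparrow$ is winning and has precision less than $j$. Player □ then wins by the induction hypothesis and monotonicity. ∎

### A.5 A proof of Theorem 12

A set of infinite words is *convex* if it contains every interleaving of any two of its members. We use the following theorem of Kopczyński [17]. Suppose that the objective of □ on a finite graph is convex and prefix-independent. Then from every vertex, either □ has a winning strategy or ◇ has a memoryless winning strategy.

Parity conditions are convex, because the highest recurring priority of an interleaving is that of one of its two parts. The mean-payoff condition says that, for each $\varepsilon>0$, the values $w(\rho_t)+\varepsilon t$ are bounded from below. This is also preserved by interleaving. So the theorem applies to their conjunction.

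**Lemma 13.** *Fix a memoryless strategy of ◇, and delete the edges of ◇ that it does not use. In the remaining graph, the following are equivalent for every vertex $v$.*

1. *Some play from $v$ is won by □ in the mean-payoff parity game.*
2. *Some accepting play from $v$ satisfies $\liminf_t w(\rho_t)_i/t\ge-1/L$ for all $i$.*
3. *Some strongly connected subgraph $H$ reachable from $v$ has an even highest priority and contains a non-empty multiset of simple cycles of total weight at least $0$.*

*Proof.* Clearly 1 implies 2.

Assume 2, and let $H$ consist of the edges that the play takes infinitely often. It is strongly connected and has an even highest priority. Consider the following linear program, whose variables $\lambda_\gamma$ are indexed by the simple cycles $\gamma$ of $H$:
$$\text{maximize }\theta\quad\text{subject to}\quad\sum_\gamma\lambda_\gamma w(\gamma)\ge\theta,\qquad\sum_\gamma\lambda_\gamma|\gamma|=1,\qquad\lambda\ge0.$$
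Decompose long prefixes of the play into simple cycles and a bounded remainder, and pass to a limit of the cycle frequencies. This shows that the optimum is at least $-1/L$.

The program is bounded. Apart from $\lambda\ge0$, it has $d+1$ constraints, with integer coefficients of absolute value at most $nW$. By Cramer's rule, its optimum is a rational number with denominator at most $(d+1)!\,(nW)^{d+1}<L$. Hence the optimum is non-negative. Scaling a rational optimal solution gives 3.

Assume 3. Go to $H$, and fix a closed walk through all its vertices. In round $r=1,2,\dots$, traverse this walk and insert $r$ copies of each cycle of the multiset along the way. Each round has length $\Theta(r)$ and weight at least $-O(1)$. So, at any time in round $r$, the play has length $\Theta(r^2)$ and weight at least $-O(r)$. The play is accepting, and 1 follows. ∎

Condition 3 can be checked in polynomial time. For each even priority, take the subgraph induced by the vertices reachable from $v$ that have at most this priority. For each of its strongly connected components that contains this priority, test by linear programming whether it carries a non-zero, non-negative circulation of weight at least $0$.

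Thus a memoryless winning strategy of ◇ is a polynomially checkable certificate that □ loses, and the problem is in **coNP**. It is **coNP**-hard already without the parity condition [22].

It remains to prove the equivalence with $G'$. Suppose that □ wins the mean-payoff parity game on $G$ from $v$. On every play consistent with his strategy, the values $Lw(\rho_t)+t$ are bounded from below. By Lemma 8 applied to $G'$, the symbolic configuration $v(\omega,\dots,\omega)$ is winning in $G'$.

Conversely, suppose that □ does not win the mean-payoff parity game from $v$. Then ◇ has a memoryless winning strategy $\pi$. If $v(\omega,\dots,\omega)$ were winning in $G'$, the play of a corresponding strategy of □ against $\pi$ would satisfy condition 2 of Lemma 13. By condition 1, some play consistent with $\pi$ would then be won by □, which is a contradiction.

The weights of $G'$ are bounded by $LW+1=(dnW)^{O(d)}$. So the time bound follows from Theorem 11. ∎
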